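# Frobenius–Schur indicators and Langlands parameters of supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, from its enhanced Langlands parameter, whether a self-dual supercuspidal representation with regular parameter is orthogonal or symplectic. The group may be any tamely ramified reductive $p$-adic group, quasi-split or not, provided $p$ is large. The same formula covers conjugate self-duality. For non-regular supercuspidal parameters it gives the sum of the indicators over each Deligne–Lusztig packet. The proof is local: both sides are reduced to an elliptic torus, and the quadratic characters that arise are compared one Galois orbit of roots at a time.

## 1. Introduction

Let $G$ be a connected reductive group over a $p$-adic field $F$. An irreducible self-dual representation $\pi$ of $G(F)$ has an invariant bilinear form, unique up to a scalar. The Frobenius–Schur indicator $\nu(\pi)$ is $1$ if this form is symmetric and $-1$ if it is alternating. If $\pi$ is not self-dual, we put $\nu(\pi)=0$. The conjectures of Adams–Vogan and Prasad on contragredients (see [AV16, Kal13]) predict when $\nu(\pi)\neq0$. We study the finer problem of reading the sign from the Langlands parameter.

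Two kinds of results are known.

The first concerns generic representations. Prasad [Pra99] showed that the sign is a value of the central character, provided some rational element of the maximal torus acts by $-1$ on all simple root spaces. Mishra [Mis16, Mis21] treated generic regular supercuspidal representations of depth zero and drew further consequences from Prasad's argument.

The second concerns inner forms of $\mathrm{GL}_n$. For a self-dual discrete series representation of $\mathrm{GL}_m(D)$ with parameter $\phi$ of even dimension, Prasad and Ramakrishnan [PR12] proved globally that $\nu(\pi)=(-\nu(\phi))^m$. Mieda [Mie16] obtained a conjugate self-dual analogue for division algebras from the Lubin–Tate tower.

The extension to general reductive groups is a problem going back to [PR12]. For real groups, see [Ada14]. To our knowledge, no rule covering non-generic supercuspidal representations of general $p$-adic groups has been proved.

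To state ours, let $\hat\vartheta$ be the pinned Chevalley involution of $\hat G$. Let $S_\phi$ and $\tilde S_\phi$ be the sets of elements of $\hat G$ and of $\hat G\hat\vartheta$ that commute with $\phi$. A superscript $+$ denotes the preimage in the finite cover used to parametrize packets on inner forms. Let $z_0=2\check\rho(-1)$ be the usual central element of order at most two. Each $\dot s\in\tilde S_\phi^+$ defines a quadratic character $c_{\dot s}$ of $F^\times$, given by a commutator (Section 4.1). The assumptions on $p$ are in Section 2.3.

**Theorem 1.** *Let $\pi$ be a unitary supercuspidal representation of $G(F)$ with regular parameter $\phi$, corresponding to the character $\rho_\pi$ of $\pi_0(S_\phi^+)$. Then*
$$\nu(\pi)=\frac{\omega_\pi(z_0)}{|\pi_0(S_\phi^+)|}\sum_{\dot s\in\pi_0(\tilde S_\phi^+)}c_{\dot s}(-1)\,\rho_\pi(\dot s^2).$$
*In particular, if $\pi$ is self-dual, then $\nu(\pi)=\omega_\pi(z_0)\,c_{\dot s}(-1)\,\rho_\pi(\dot s^2)$ for every $\dot s\in\tilde S_\phi^+$.*

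**Theorem 2** (Theorem 4.2.1). *For an arbitrary bounded supercuspidal parameter, the same expression, with $\rho_\pi$ replaced by the character of an induced representation, computes the sum of the indicators over a Deligne–Lusztig packet, counted with multiplicity. Both theorems also hold for self-duality twisted by a pinned involution, such as a Galois involution.*

The strategy comes from Chuijia Wang's work on Galois distinction [Wan22]. There a period of a regular supercuspidal representation and its predicted value are both expressed on an elliptic torus, and the discrepancy is a product of quadratic characters indexed by orbits of roots. We apply this idea to the symmetry type of an invariant form.

The representation side becomes the value of a character at the square of an element normalizing the torus. In depth zero this uses a theorem of Lusztig [Lus90]. The parameter side becomes a Tate–Nakayama pairing, in the manner of Kaletha's treatment of disconnected tori [Kal22]. Three signs remain, and we compare them orbit by orbit. The comparison leaves a constant, which Prasad's Whittaker argument removes.

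We do not treat small $p$ or parameters that are non-trivial on $\mathrm{SL}_2$. For non-regular parameters, we obtain the signs of individual constituents only in the cases stated in Theorem 4.2.1.

Sections 2 and 3 contain conventions and recall the packets. Section 4 states the formula, and Section 5 reduces its left-hand side to the torus. Section 6 proves it under Proposition 6.0.1, which is established in Section 7.

## 2. Notations and conventions

### 2.1. Notations

Let $F/\mathbb Q_p$ be finite, with residue field $k$, absolute Galois group $\Gamma$, Weil group $W_F$, inertia group $I_F$ and wild inertia group $P_F$. Fix an additive character $\psi$ that is trivial on $\mathfrak p_F$ but not on $O_F$. For a quadratic extension, $\omega_{E/E'}$ is its quadratic character and $\lambda_{E/E'}$ is the Langlands constant for $\psi\circ\mathrm{tr}_{E'/F}$. For a reductive group $\mathsf G$ over $k$, put $\sigma(\mathsf G)=(-1)^{\mathrm{rank}_k\mathsf G}$.

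For an element $\alpha$ of a set with an action of $\Gamma\times\{\pm1\}$, let $F_\alpha\supset F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\pm\alpha$. Let $k_\alpha$ be the residue field of $F_\alpha$. We call $\alpha$ asymmetric, symmetric unramified or symmetric ramified according as $F_\alpha/F_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic. We write $\mathrm{sgn}$ for the non-trivial quadratic character of a cyclic group of even order.

Let $\alpha$ be a root of a tame elliptic maximal torus, and let $x$ be the point of the reduced building attached to the torus. Let $\mathrm{ord}_x(\alpha)$ be the set of depths at $x$ of the non-zero vectors in $\mathfrak g_\alpha(F_\alpha)$. If $X\in\mathfrak g_\alpha$ and $Y\in\mathfrak g_{-\alpha}$ satisfy $[X,Y]=fH_\alpha$, their depths add up to $\mathrm{ord}(f)$.

For symmetric $\alpha$, take $X\in\mathfrak g_\alpha(F_\alpha)$ and let $Y$ be its conjugate over $F_{\pm\alpha}$. Then $f(\alpha)=\omega_{F_\alpha/F_{\pm\alpha}}(f)$ is the toral invariant of [Kal15]. For symmetric unramified $\alpha$ and $r\in\mathrm{ord}(F_\alpha^\times)$, it follows that
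$$r/2\in\mathrm{ord}_x(\alpha)\iff \mathrm{ord}(f)-r\in2\,\mathrm{ord}(F_\alpha^\times).\tag{2.1.1}$$
In particular, $0\in\mathrm{ord}_x(\alpha)$ if and only if $f(\alpha)=1$.

### 2.2. Indicators

Let $\mathcal G$ be a subgroup of index two in $\mathcal G\sqcup\tilde{\mathcal G}$, and let $\Pi$ be a unitary representation of $\mathcal G$. A *structure of sign* $\varepsilon=\pm1$ on $\Pi$ is a family of antilinear isometries $I(y)$, for $y\in\tilde{\mathcal G}$, such that
$$I(gyg')=\Pi(g)I(y)\Pi(g'),\qquad I(y)I(y')=\varepsilon\,\Pi(yy').$$
Signs multiply under tensor products. A structure on $\kappa$ for a subgroup $\mathcal K\sqcup n\mathcal K$ induces a structure of the same sign on the compact induction of $\kappa$, by $(I(y)\varphi)(g)=I(n)\varphi(n^{-1}gy)$.

An irreducible $\pi$ has a structure if and only if $\bar\pi\cong\pi\circ\mathrm{Ad}(y)$. Its sign is then unique, and we denote it by $\nu(\pi)$. Otherwise we put $\nu(\pi)=0$. We extend $\nu$ additively to finite direct sums. For the group $\mathcal G\times\mathbb Z/2$, this is the classical indicator.

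Suppose that $\mathcal G$ has a central subgroup $C$ of finite index, normalized by $\tilde{\mathcal G}$, which acts by a character that $\tilde{\mathcal G}$ inverts. Then the Frobenius–Schur formula (cf. [KM90]) reads
$$\nu(\Pi)=\frac1{[\mathcal G:C]}\sum_{y\in\tilde{\mathcal G}/C}\mathrm{tr}\,\Pi(y^2).\tag{2.2.1}$$

### 2.3. Assumptions on $p$

Let $G^*$ be a quasi-split group that splits over a tame extension. Fix a pinning, with torus $T$, Weyl group $\Omega$ and Whittaker character $\psi_N$. We assume that $p$ is odd and $p\nmid|\Omega|$. We also assume $p\ge(2+e)d_0$, where $e$ is the ramification index of $F/\mathbb Q_p$ and $d_0$ is the dimension of a faithful representation of $G^*$. This last bound is used only for property (W) below.

## 3. Local Langlands correspondence for supercuspidal parameters

### 3.1. $L$-embeddings and $\chi$-data

We recall [LS87, §2]. Let $R$ be the set of roots of $T$, viewed as cocharacters of $\hat T_{\rm sc}$. Let a group $\Delta$ act on $\hat G_{\rm sc}$ preserving a pinning, and fix a homomorphic section $\Delta\to\Omega\rtimes\Delta$. This section defines a twisted action of $\Delta$ on $R$.

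A gauge is an odd function $o:R\to\{\pm1\}$. For each gauge, the section has a lift $n_o:\Delta\to N(\hat T_{\rm sc})\rtimes\Delta$ with $n_o(1)=1$ and
$$n_o(a)n_o(b)=t_o(a,b)\,n_o(ab),\qquad t_o(a,b)=\prod_{\substack{o(\alpha)=1,\ o(a^{-1}\alpha)=-1\\ o(b^{-1}a^{-1}\alpha)=1}}\alpha(-1).\tag{3.1.1}$$

Now take $\Delta=W_F$, and let $S$ be $T$ with the twisted Galois action. A set of $\chi$-data gives a cochain $r_{\chi,o}$, a product over the orbits of roots, such that $\xi_\chi=r_{\chi,o}\,n_o$ is a homomorphism. The $\hat T$-conjugacy class of $\xi_\chi$ does not depend on $o$.

Multiplying the $\chi$-data by $(\zeta_\alpha)$ multiplies $\xi_\chi$ by the parameter of the character
$$\zeta(t)=\prod_{\alpha\text{ asymmetric}}\zeta_\alpha(\alpha(t))\prod_{\alpha\text{ symmetric}}\zeta_\alpha(z_\alpha),\qquad z_\alpha/\bar z_\alpha=\alpha(t).$$
Both products run over orbits of $\Gamma\times\{\pm1\}$.

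### 3.2. Kaletha's packets

Let $\phi:W_F\to{}^LG$ be bounded and discrete. We summarize [Kal19] and [Kal21].

The parameter canonically determines a maximal torus of $\hat G$ that it normalizes, and we conjugate this torus to $\hat T$. This defines a tame elliptic torus $S$. For tame $\chi$-data, write $\phi=b\,\xi_\chi$, and let $\mu_\chi$ be the character of $S(F)$ with parameter $b$. Its restriction to $S(F)_{0+}$ is independent of $\chi$.

Let $R^0$ be the set of roots $\alpha$ for which $\mu_\chi\circ\mathrm{Nm}\circ\alpha^\vee$ is a tame character of $F_\alpha^\times$. Inertia preserves a positive system in $R^0$, so $R^0$ has no symmetric ramified root. For $\alpha\notin R^0$, let $r_\alpha>0$ be the depth of this character. Choose $a_\alpha\in F_\alpha$ of valuation $-r_\alpha$ such that the character takes the value $\psi(\mathrm{tr}(a_\alpha Y))$ at $1+Y$ whenever $\mathrm{ord}(Y)\geq r_\alpha$.

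Define $\chi$-data $\chi'$ as follows. For asymmetric $\alpha$, the character $\chi'_\alpha$ is trivial. For symmetric unramified $\alpha$, it is the unramified quadratic character. For symmetric ramified $\alpha$, it is tame with $\chi'_\alpha(2a_\alpha)=\lambda_{F_\alpha/F_{\pm\alpha}}$. Put $\mu=\mu_{\chi'}$.

Let $j$ be an admissible $F$-embedding of $S$ in an inner form $G$ of $G^*$. Define $\epsilon_j(t)=\prod\epsilon_\alpha(\alpha(t))$, the product running over the orbits of $\Gamma\times\{\pm1\}$ in $R\smallsetminus R^0$, where:

- for asymmetric $\alpha$, $\epsilon_\alpha$ is the character $\mathrm{sgn}$ of $k_\alpha^\times$ if $r_\alpha/2\in\mathrm{ord}_x(\alpha)$, and is trivial otherwise;
- for symmetric unramified $\alpha$, the same holds with the norm-one group $k_\alpha^1$ in place of $k_\alpha^\times$;
- for symmetric ramified $\alpha$, $\epsilon_\alpha(\gamma)$ is $1$ or $f(\alpha)$ according as $\gamma$ reduces to $1$ or $-1$.

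Let $\Pi_j$ be the representation that Yu's construction [Yu01] attaches to $(jS,\mu\epsilon_j)$. By [FKS23, §§3, 4.2], this agrees with the description by the twisted Yu construction.

The representation $\Pi_j$ is a finite sum of supercuspidal representations, which form a Deligne–Lusztig packet. The $L$-packet is the union of these sets as $j$ varies. Representations attached to non-conjugate pairs have no common constituent [Kal21, §3.4]. The construction commutes with complex conjugation and with $F$-automorphisms of $G$. We have $S_\phi\cap\hat T=\hat S^\Gamma$. If $\phi$ is regular, then $S_\phi=\hat S^\Gamma$ and each $\Pi_j$ is irreducible.

The parametrization is normalized by the following fact [FKS23, §4.4].

**(W)** *Up to conjugacy, exactly one admissible embedding $j_0:S\to G^*$ has $\mathrm{Hom}_{N(F)}(\Pi_{j_0},\psi_N)\ne0$, and this space is a line.*

Indeed, near the identity the character of $\Pi_j$ is the normalized Fourier transform of a regular semisimple orbital integral. Its coefficient at the relevant regular nilpotent orbit is $1$ for the class meeting the Kostant section and $0$ for the others.

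## 4. The indicator formula

### 4.1. The coset $\tilde S_\phi^+$ and the characters $c_{\dot s}$

Let $\theta$ be a pinned $F$-automorphism of $G^*$ with $\theta^2=1$. Choose a finite central $F$-subgroup $Z$ that contains $z_0$ and is fixed pointwise by $\theta$. Let $G$ be a rigid inner twist of $G^*$ realized by $Z$ [Kal16].

The underlying cocycle $\bar z\in Z^1(F,G^*/Z)$ also twists $G^*\rtimes\mathbb Z/2$, where the generator acts by $\theta$. We obtain a group $G\sqcup\tilde G$. We assume $\tilde G(F)\neq\emptyset$ and take indicators with respect to this coset.

The case $\theta=1$ is ordinary self-duality, and all inner forms occur in it. The case where $\theta$ is the Galois involution of a quadratic Weil restriction is conjugate self-duality.

Let $\hat\vartheta$ be the pinned involution of $\hat G$ dual to $-w_0\theta$, where $w_0$ is the longest Weyl element. Let $\hat{\bar G}\to\hat G$ be the isogeny dual to $G^*\to G^*/Z$. The involution $\hat\vartheta$ acts on its kernel by inversion, and $\check\rho$ restricts to a quadratic character of the kernel.

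Let $S_\phi^+\subset\hat{\bar G}$ and $\tilde S_\phi^+\subset\hat{\bar G}\hat\vartheta$ consist of the elements whose images commute with $\phi$. For $\dot s$ in either set, put
$$c_{\dot s}(w)=\check\rho\big(\dot s\,\dot\phi(w)\,\dot s^{-1}\dot\phi(w)^{-1}\big),$$
where $\dot\phi(w)$ is any lift of $\phi(w)$. This is a commutator in a central extension by a group of order at most two. Hence it is independent of the lift and multiplicative in both $w$ and $\dot s$. We regard $c_{\dot s}$ as a quadratic character of $F^\times$.

Let $\hat S^+$ be the preimage of $\hat S^\Gamma$ in $\hat{\bar G}$. The relative position of $j_0$ and $j$ is a character $\eta_j$ of $\pi_0(\hat S^+)$. Put $\rho_j=\mathrm{Ind}_{\hat S^+}^{S_\phi^+}\eta_j$. For regular $\phi$, this is the character attached to $\Pi_j$.

We use only the following property of $\eta_j$. Write $j=\mathrm{Ad}(g)j_0$ and $\bar S=S/Z$, and put
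$$v_\sigma=j_0^{-1}\big(g^{-1}\bar z_\sigma\sigma(g)\big)\in\bar S.$$
Then on $\hat{\bar S}^\Gamma$ the character $\eta_j$ is the Tate–Nakayama pairing $\langle v,\cdot\rangle$.

### 4.2. Statement

**Theorem 4.2.1.** *For every admissible embedding $j:S\to G$,*
$$\nu(\Pi_j)=\frac{\mu(z_0)}{|\pi_0(S_\phi^+)|}\sum_{\dot s\in\pi_0(\tilde S_\phi^+)}c_{\dot s}(-1)\,\mathrm{tr}\,\rho_j(\dot s^2).$$
*If this number is non-zero, then every constituent $\pi$ of $\Pi_j$ of odd multiplicity has either $\nu(\pi)=0$ or $\nu(\pi)$ equal to the sign of this number.*

Here $\mu(z_0)$ is the central character at $z_0$. For regular $\phi$, each summand has absolute value one, so an average equal to $\pm1$ forces all summands to coincide. Thus Theorem 1 follows.

## 5. Reduction of the indicator to the torus

In this section, $G\sqcup\tilde G$ may be any $F$-group with identity component $G$ and two components. We identify $S$ with $jS$ and put $\mu^Y=\mu\epsilon_j$.

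### 5.1. The positive-depth part

We first recall the shape of Yu's construction. A Howe factorization $\mu^Y=\mu_0\prod_{i=0}^d\phi_i|_{S(F)}$ consists of a depth-zero character $\mu_0$ and characters $\phi_i$ of twisted Levi subgroups $G^0\subset\dots\subset G^d=G$. The root system of $G^0$ is $R^0$. Put $K^0=G^0(F)_x$ and $K=K^0J^1\cdots J^d$. Then
$$\Pi_j=\text{c-Ind}_K^{G(F)}(\varrho\otimes\kappa_+).$$
Here $\kappa_+$ is a tensor product of the characters $\phi_i$ and of Heisenberg–Weil representations. The representation $\varrho$ of $K^0$ has depth zero and is recalled in Section 5.2. The map $\varrho'\mapsto\text{c-Ind}(\varrho'\otimes\kappa_+)$ is a bijection from the classes of irreducible constituents of $\varrho$ to those of $\Pi_j$ [HM08, Theorem 6.6], [Kal21, §3.4].

Suppose that $n\in\tilde G(F)$ normalizes $S$ and inverts $\mu^Y$. Then $n$ fixes $x$ and normalizes each $G^i$ and $J^i$. Every element of $N(S)(F)$ that fixes $\mu^Y$ lies in $K^0$ [Kal19, Lemma 3.6.5]. Hence $n^2\in K^0$, and the coset $nK^0$ does not depend on $n$.

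**Lemma 5.1.1.** *The factorization can be chosen so that every $y\in nK^0$ inverts each $\phi_i$ and satisfies $\phi_i(y^2)=1$. The representation $\kappa_+$ then has a structure of sign $+1$ for the coset $nK$.*

*Proof.* After moving depth-zero characters into $\mu_0$, we may assume that each $\phi_i$ has $p$-power order. Replace $\phi_i$ by the square root, of $p$-power order, of $\phi_i/(\phi_i\circ\mathrm{Ad}\,n)$.

The product of the $\phi_i$ is unchanged on $S(F)_{0+}$. Genericity of $\phi_i$ is tested at its depth, on the norms of the coroots of $G^{i+1}$ outside $G^i$ [Kal19, Lemma 3.6.8]. On these elements both the old and the new character agree with $\mu^Y$. So we again have a Howe factorization.

Now $y$ inverts $\phi_i$ and fixes $y^2$. Thus $\phi_i(y^2)=\pm1$, and the value is $1$ because $p$ is odd. Letting $n$ act by complex conjugation gives each $\phi_i$ a structure of sign $+1$.

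Next let $V$ be one of the symplectic $\mathbb F_p$-spaces of the construction. Yu's special isomorphism is canonical [Yu01, §11], [HM08, §3.3]. Therefore $n$ acts on the Heisenberg group $H(V)$ through a similitude of $V$ of multiplier $-1$.

In the Schrödinger model of a polarization of $V$, complex conjugation implements the similitude $\mathrm{diag}(1,-1)$. It does so both on $H(V)$ and on the Weil representation of $\mathrm{Sp}(V)$ [Gér77]. Hence the Heisenberg–Weil representation extends to an action of all similitudes of multiplier $\pm1$, in which those of multiplier $-1$ act antilinearly. This is a structure of sign $+1$. Taking the tensor product proves the lemma. ∎

### 5.2. The depth-zero part

It is convenient to work in an abstract setting. Let $\mathsf G$ be a connected reductive $k$-group with a maximal $k$-torus $\mathsf S$. Assume given:

- a group $\mathcal K\sqcup\tilde{\mathcal K}$ with $\mathsf G(k)\subset\mathcal K$ as a normal subgroup, acting on $\mathsf G$ by $k$-automorphisms compatibly with conjugation;
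- an abelian subgroup $\mathcal S\subset\mathcal K$ that contains $\mathsf S(k)$ and acts through $\mathsf S_{\rm ad}(k)$, such that $\mathcal K^1=\mathcal S\mathsf G(k)$ is normal in $\mathcal K\sqcup\tilde{\mathcal K}$;
- a unitary character $\mu_0$ of $\mathcal S$ that is non-singular on $\mathsf S(k)$;
- a subgroup $C\subset\mathcal S$ as in (2.2.1), acting trivially on $\mathsf G$, such that $\tilde{\mathcal K}$ inverts $\mu_0|_C$.

Embed $\mathsf G$ in a group $\mathsf G'$ with connected centre and the same derived group. Extend $\mu_0|_{\mathsf S(k)}$ to a character $\mu'$ of the corresponding torus $\mathsf S'(k)$. By [DL76, 5.16 and 7.4], $\mu'$ is in general position and $R'=\sigma(\mathsf G)\sigma(\mathsf S)R_{\mathsf S'}(\mu')$ is irreducible.

Define a representation $\kappa_0$ of $\mathcal K^1$ by
$$\kappa_0(sg)=\mu_0(s)\,\mu'(s')^{-1}R'(s'g),$$
where $s'\in\mathsf S'(k)$ induces the same automorphism of $\mathsf G$ as $s$. Write $\mathsf G_\gamma$ for the identity component of the fixed group of $\gamma$. If $\mathrm{Ad}(\gamma)$ has order prime to $p$ and $u\in\mathsf G_\gamma(k)$ is unipotent, then [DL76, 4.2] gives
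$$\mathrm{tr}\,\kappa_0(\gamma u)=\frac{\sigma(\mathsf G)\sigma(\mathsf S)}{|\mathsf G_\gamma(k)|}\sum_{\substack{h\in\mathsf G(k)\\h^{-1}\gamma h\in\mathcal S}}\mu_0(h^{-1}\gamma h)\,Q^{\mathsf G_\gamma}_{h\mathsf Sh^{-1}}(u).\tag{5.2.1}$$

In the application, $\mathcal K=K^0/G^0(F)_{x,0+}$, the group $\mathsf G$ is the reductive quotient of $G^0$ at $x$, and $\mathcal S$ and $C$ are the images of $S(F)$ and of the centre of $G(F)$. Then $\kappa_0$ is the representation of [Kal19, §3.4], and $\varrho=\mathrm{Ind}_{\mathcal K^1}^{\mathcal K}\kappa_0$.

We need the following result of Lusztig [Lus90, Theorems 3.3 and 3.4]. Let $\iota$ be a $k$-automorphism with $\iota^2=1$ of a connected reductive group $\mathsf M$ with maximal torus $\mathsf S$. Then
$$\sum_{u\in\mathsf M^\iota(k)_{\rm unip}}Q_{\mathsf S}^{\mathsf M}(u)=\frac1{|\mathsf S(k)|}\sum_h\sigma(\mathsf S)\,\sigma\big(Z_{\mathsf M}((\mathsf S^{h\iota h^{-1}})^\circ)\big),\tag{5.2.2}$$
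where $h$ runs over the elements of $\mathsf M(k)$ such that $h\iota h^{-1}$ preserves $\mathsf S$.

**Lemma 5.2.3.** *Let $\mathcal Y$ be the set of cosets $y\mathcal S\subset\tilde{\mathcal K}$ such that $y$ normalizes $\mathsf S$, inverts $\mu_0$ and has $y^2\in\mathcal S$. For such $y$, put*
$$\nu_y=\mu_0(y^2)\,\sigma(\mathsf G)\,\sigma(\mathsf L_y),\qquad \mathsf L_y=Z_{\mathsf G}((\mathsf S^y)^\circ).$$

1. *We have $\nu(\mathrm{Ind}_{\mathcal K^1}^{\mathcal K}\kappa_0)=\sum_{\mathcal Y}\nu_y$.*
2. *For each such $y$, the representation $\kappa_0$ has a structure of sign $\nu_y$ for the coset $y\mathcal K^1$.*

*Proof.* (1) By (2.2.1), the indicator is $[\mathcal K^1:C]^{-1}\sum\mathrm{tr}\,\kappa_0(y^2)$, summed over the $y\in\tilde{\mathcal K}/C$ with $y^2\in\mathcal K^1$.

For such $y$, the automorphism $\mathrm{Ad}(y)^2$ is inner, and $p$ is odd. So $y$ has a unique decomposition $y=y_0u$, where $\mathrm{Ad}(y_0)$ has order prime to $p$ and $u\in\mathsf G_{y_0}(k)$ is unipotent. Squaring permutes these unipotent elements. Inserting (5.2.1) and conjugating $y_0$ by $h$, we obtain
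$$\frac{\sigma(\mathsf G)\sigma(\mathsf S)|\mathsf G(k)|}{[\mathcal K^1:C]}\sum_{y_0^2\in\mathcal S}\frac{\mu_0(y_0^2)}{|\mathsf G_{y_0^2}(k)|}\sum_{u\in\mathsf G_{y_0}(k)_{\rm unip}}Q_{\mathsf S}^{\mathsf G_{y_0^2}}(u).$$

Apply (5.2.2) to the involution $\mathrm{Ad}(y_0)$ of $\mathsf G_{y_0^2}$, and conjugate $y_0$ once more. Since $[\mathcal K^1:\mathcal S]=|\mathsf G(k)|/|\mathsf S(k)|$, the result is
$$\frac1{[\mathcal S:C]}\sum_y\mu_0(y^2)\,\sigma(\mathsf G)\,\sigma(\mathsf L_y\cap\mathsf G_{y^2}),$$
where $y\in\tilde{\mathcal K}/C$ normalizes $\mathsf S$ and $y^2\in\mathcal S$.

The roots of $\mathsf L_y$ are those that $y$ sends to their negatives. On the rank-one subgroup of such a root, $y$ acts as an element of the non-trivial Weyl coset in $\mathrm{PGL}_2$, and these elements have order two. Hence $\mathsf L_y\subset\mathsf G_{y^2}$.

Finally, $\mu_0((sy)^2)=\mu_0(s\cdot ysy^{-1})\,\mu_0(y^2)$. So the sum over a coset $\mathcal Sy$ vanishes unless $y$ inverts $\mu_0$. This proves (1).

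(2) Let $D=\mathsf S_{\rm ad}(k)$ act on $\mathcal K^1$, trivially on $\mathcal S$ and by conjugation on $\mathsf G(k)$. The element $y$ acts naturally on $\mathcal K'=\mathcal K^1\rtimes D$, and we form the group $\mathcal K'\sqcup y\mathcal K'$. Apply (1) to this group, with the subgroup $\mathcal S\times D$ and the character $\mu_0\otimes1$.

The resulting representation of $\mathcal K'$ extends $\kappa_0$. It is irreducible, because up to scalars its image contains $R'(\mathsf G'(k))$.

Any coset in the sum is represented by $gy$, where $g\in N_{\mathsf G}(\mathsf S)(k)$ fixes $\mu_0\otimes1$. If $s'\in\mathsf S'(k)$ has image $d\in D$, then $gdg^{-1}=[g,s']\,d$, so $\mu'([g,s'])=1$. Thus $g$ fixes $\mu'$, and therefore $g\in\mathsf S(k)$.

So the sum has the single term $\nu_y$, and the irreducible representation of $\mathcal K'$ has a structure of that sign. Restrict this structure to $\mathcal K^1$. ∎

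### 5.3. The formula on the torus

Let $\mathcal T$ be the set of automorphisms $\tau\in\Omega\theta$ of $S$ that are defined over $F$ and satisfy $\tau^2=1$ and $\mu\circ\tau=\mu^{-1}$. Here $\Omega\theta$ is the coset through which the normalizer of $S$ in $\tilde G$ acts. We say that $\tau$ is *realized* for $j$ if it is induced by some $n\in\tilde G(F)$. Then $n^2\in S(F)$.

**Proposition 5.3.1.** *For realized $\tau\in\mathcal T$, put*
$$\nu_\tau(j)=(\mu\epsilon_j)(n^2)\prod_\alpha(-f(\alpha)),$$
*where $\alpha$ runs over the symmetric $\Gamma$-orbits in $R^0$ with $\tau\alpha\in I_F\alpha$. Then $\Pi_j$ has a structure of sign $\nu_\tau(j)$, and*
$$\nu(\Pi_j)=\sum_{\tau\text{ realized}}\nu_\tau(j).$$

*Proof.* An element normalizing $S$ inverts $\mu$ if and only if it inverts $\mu^Y$. Indeed, in either case it preserves the depths $r_\alpha$, and hence preserves $\epsilon_j$. If $\tilde G(F)$ contains no such element, then all constituents of $\Pi_j$ have indicator $0$ by Section 3.2, and the sum is empty.

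Otherwise, Lemma 5.1.1 and the bijection preceding it give $\nu(\Pi_j)=\nu(\varrho)$. They also show that a structure on $\kappa_0$ induces a structure of the same sign on $\Pi_j$.

The normalizer of $S$ in $K^0$, modulo $S(F)$, is the normalizer of $\mathsf S$ in $\mathcal K$, modulo $\mathcal S$ [Kal21, §3.2]. So $\mathcal Y$ is the set of realized $\tau$. Moreover $\mu_0(n^2)=\mu^Y(n^2)$ by Lemma 5.1.1. By Lemma 5.2.3, it only remains to compute $\sigma(\mathsf G)\sigma(\mathsf L_n)$.

For any reductive $\mathsf M\supset\mathsf S$ with maximal torus $\mathsf S$, the sign $\sigma(\mathsf M)\sigma(\mathsf S)$ is $-1$ raised to the number of symmetric Frobenius orbits of roots. We must therefore count the symmetric orbits of roots of $\mathsf G$ on which $\tau\neq-1$. The orbits that $\tau$ moves come in pairs. On a stable symmetric orbit, $\tau$ commutes with Frobenius and so acts by $\pm1$. Only the orbits on which $\tau=1$ remain.

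The roots of $\mathsf G$ correspond to the inertia orbits of roots $\alpha\in R^0$ with $0\in\mathrm{ord}_x(\alpha)$. For symmetric $\alpha$, this condition is $f(\alpha)=1$ by (2.1.1). This gives the stated product. ∎

## 6. Proof of the theorem under Proposition 6.0.1

Let $\tau\in\Omega\theta$ be defined over $F$, with $\tau^2=1$, and suppose that it inverts $\mu|_{S(F)_{0+}}$. Put $\delta=-\tau$. Call a root $\alpha$ *imaginary* if $\tau\alpha=\alpha$, *real* if $\tau\alpha=-\alpha$, and *complex* otherwise.

By averaging, we choose the $a_\alpha$ to be $\Gamma$-equivariant, with $a_{-\alpha}=-a_\alpha$ and $a_{\delta\alpha}=a_\alpha$. These relations show that all imaginary roots lie in $R^0$.

We now define $\delta$-invariant $\chi$-data $\chi$. For imaginary $\alpha$, put $\chi_\alpha=\chi'_\alpha$. The element $-1$ acts freely on the set of $\delta$-orbits $\beta=\{\alpha,\delta\alpha\}$ of non-imaginary roots. Choose $\chi$-data $\chi_\beta$ on this set by the same rule as for $\chi'$, with $a_\beta=a_\alpha\in F_\beta$. When $\beta\subset R^0$ is symmetric ramified, any tame choice is allowed. Put
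$$\chi_\alpha=\chi_\beta\circ\mathrm{Nm}_{F_\alpha/F_\beta}.$$
Then $\mu=\mu_\chi\zeta$, where $\zeta$ is attached to $\zeta_\alpha=\chi_\alpha/\chi'_\alpha$. The character $\zeta$ is $\delta$-invariant and trivial on the centre.

**Proposition 6.0.1** (Character comparison). *In the situation of Proposition 5.3.1,*
$$\nu_\tau(j)=(-1)^{m_\tau}\,\mu_\chi(n^2)\prod_{\alpha\text{ imaginary symmetric}}f(\alpha).$$
*The product runs over $\Gamma$-orbits, and $m_\tau$ is the number of symmetric $\Gamma$-orbits in $R^0$ with $\tau\alpha\in I_F\alpha$.*

The point is that $m_\tau$ and $\mu_\chi$ depend neither on $j$ nor on the inner form.

### 6.1. Torus case

Fix $\sqrt{-1}\in\bar F$. Let $\iota_\sigma=1$ if $\sigma$ fixes $\sqrt{-1}$, and $\iota_\sigma=z_0$ otherwise. Since $\tau$ is trivial on $Z$, the map $\tau-1$ is a homomorphism $\bar S\to S$. For $v\in Z^1(F,\bar S)$, consider the equation
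$$t^{-1}\sigma(t)=\iota_\sigma\,\tau(v_\sigma)v_\sigma^{-1}\qquad(\sigma\in\Gamma)\tag{6.1.1}$$
in the unknown $t\in S(\bar F)$.

Let $b\in Z^1(W_F,\hat S)$ and $s\in\hat S$ satisfy $s\,\delta(b(w))\,w(s)^{-1}b(w)^{-1}=1$ for all $w$. Let $c_{b,s}(w)$ be the value of $\check\rho$ on the same expression formed with lifts to $\hat{\bar S}$. For a lift $s_1$ of $s$, the element $s^\natural=s_1\delta(s_1)$ is independent of the lift and lies in $\hat{\bar S}^\Gamma$.

**Lemma 6.1.2.**

1. *Equation (6.1.1) is solvable if and only if $c_{1,u}(-1)\langle v,u^\natural\rangle=1$ for all $u\in\hat S^\Gamma$.*
2. *If $t$ is a solution and $\mu_b$ is the character with parameter $b$, then $t\tau(t)\in S(F)$ and*
$$\mu_b(t\tau(t))=c_{b,s}(-1)\,\langle v,s^\natural\rangle.$$

*Proof.* For a complex of tori $T_1\to T_2$, Kottwitz and Shelstad define a functorial pairing between $H^1(F,T_1\to T_2)$ and $H^1(W_F,\hat T_2\to\hat T_1)$ [KS99, A.3]. Up to inversion, it is compatible with the Langlands pairing for $T_2$ and the Tate–Nakayama pairing for $T_1$. The inversions are harmless here, because $c_{b,s}(-1)$ and $\mu_b(t\tau(t))$ are signs.

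Put $S'=S/\langle z_0\rangle$. We claim that, for the complex $S\to S'$, the class $(\iota,1)$ pairs with $(c,1)$ to $c(-1)$ for every homomorphism $c:W_F\to\ker(\hat S'\to\hat S)$. This is trivial if $z_0=1$. Otherwise, embed $\mu_2$ diagonally in $U=S\times\mathbb G_m$. The complex $U\to U/\mu_2$ maps quasi-isomorphically to $S\to S'$ and to the squaring map of $\mathbb G_m$. For the latter complex, $(\iota,1)$ is cohomologous to $(1,-1)$, and the claim follows.

For $u\in\hat S^\Gamma$, the class $(1,u)$ is cohomologous to $(c_{1,u},1)$. Hence $\langle\iota,u\rangle=c_{1,u}(-1)$. Also $\langle(\tau-1)v,u\rangle=\langle v,u^\natural\rangle^{-1}$. So (1) is Tate–Nakayama duality.

For (2), applying $1+\tau$ to (6.1.1) shows that $t\tau(t)$ is rational. Let $t'$ be the image of $t$ in $S'$. Then $(v,t')$ is a hypercocycle for $\tau-1:\bar S\to S'$. The homomorphism $1+\tau:S'\to S$ maps this complex to $1\to S$, and it sends $(v,t')$ to $t\tau(t)$.

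By functoriality, $\mu_b(t\tau(t))$ is the pairing of $(v,t')$ with $(b',1)$, where $b'=(1-\delta)b$ has values in $\hat S'$. If $s'\in\hat S'$ lifts $s$, then
$$b'(w)=c_{b,s}(w)\,s'\,w(s')^{-1}.$$
So $(b',1)$ is cohomologous to $(c_{b,s},1)\cdot(1,s^\natural)^{\pm1}$.

The second factor contributes $\langle v,s^\natural\rangle^{\pm1}$. The first factor is pulled back from the complex $S\to S'$. There the image of $(v,t')$ is cohomologous to $(\iota,1)$, by (6.1.1). So the first factor contributes $c_{b,s}(-1)$. ∎

### 6.2. The right-hand side of the formula

**Lemma 6.2.1.** *For a suitable choice of $\xi_\chi$ in its conjugacy class, there is an element $e\in N(\hat T_{\rm sc})\hat\vartheta$ that acts on $\hat T$ by $\delta$, commutes with $\xi_\chi(W_F)$ in $\hat G_{\rm sc}\rtimes(W_F\times\mathbb Z/2)$, and satisfies*
$$e^2=\prod_{\pm\alpha\text{ imaginary}}\alpha(-1).$$

*Proof.* Choose a gauge $o$ that is $\delta$-invariant on the non-imaginary roots. Apply Section 3.1 to $\Delta=W_F\times\mathbb Z/2$, with the second factor acting by $\delta$, and put $e=n_o(\delta)$.

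Formula (3.1.1) gives the value of $e^2$. Non-imaginary roots contribute neither to $t_o(\delta,w)$ nor to $t_o(w,\delta)$. The imaginary roots contribute to each of them the product of the $\alpha(-1)$ with $o(\alpha)=1$ and $o(w^{-1}\alpha)=-1$. Hence $e$ commutes with $n_o(w)$. It remains to make $r_{\chi,o}$ invariant under $\delta$.

The imaginary part of $r_{\chi,o}$ is a product of elements $\alpha(\pm1)$, because the corresponding $\chi_\alpha$ have order at most two. It is therefore $\delta$-invariant.

For the other part, form the Langlands–Shelstad cochain for the set of $\delta$-orbits $\beta$ and the data $\chi_\beta$. Push it forward by $\beta\mapsto\sum_{\alpha\in\beta}\alpha$. The result is $\delta$-invariant and has the required coboundary. We must show that it is equivalent to the non-imaginary part of $r_{\chi,o}$.

Both cochains come from the complex torus whose cocharacter lattice is generated by the non-imaginary roots, subject only to the relations $[-\alpha]=-[\alpha]$. In that torus their ratio is a cocycle. It corresponds to a character of a product of groups $F_\alpha^\times$ and $F_\alpha^1$. By Hilbert's Theorem 90, this character is determined by the $\alpha$-coordinates of the cocycle on the groups $W_{F_\alpha}$.

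For the two cochains these coordinates are $\chi_\alpha$ and $\chi_\beta|_{W_{F_\alpha}}$. They are equal by the definition of $\chi_\alpha$. So the ratio is a coboundary. ∎

Every element of $\tilde S_\phi^+$ normalizes $\hat T$, since $\hat T$ is canonically attached to $\phi$. It acts on $\hat T$ by some $\delta=-\tau$, with $\tau\in\Omega\theta$ defined over $F$. It fixes $\phi|_{P_F}$, so $\tau$ inverts $\mu|_{S(F)_{0+}}$. Its square lies in $\hat S^+$ exactly when $\tau^2=1$.

Fix such an involution $\tau$, and write $\phi=b\,\xi_\chi$. An element $\dot s=s_1e$, with $s_1\in\hat{\bar S}$ lifting $s\in\hat S$, lies in $\tilde S_\phi^+$ exactly when $(b,s)$ satisfies the equation of Section 6.1. Such an $s$ exists if and only if $\mu_\chi$ is $\delta$-invariant, that is, if and only if $\tau\in\mathcal T$. In this case
$$c_{\dot s}=c_{b,s},\qquad\dot s^2=s^\natural e^2.$$

The character $c_{\dot s}$ depends only on the $S_\phi^+$-conjugacy class of $\dot s$. By the formula for an induced character, the right-hand side of Theorem 4.2.1 is therefore $\mu(z_0)$ times the sum, over $\tau\in\mathcal T$, of the average of $c_{\dot s}(-1)\eta_j(\dot s^2)$ over the corresponding coset of $\hat S^+$.

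Translating $\dot s$ by a lift of $u\in\hat S^\Gamma$ multiplies this function by $c_{1,u}(-1)\langle v,u^\natural\rangle$. By Lemma 6.1.2(1), the right-hand side equals
$$\sum_\tau\mu(z_0)\,c_{b,s}(-1)\,\langle v,s^\natural\rangle\,\langle v,e^2\rangle,\tag{6.2.2}$$
where $\tau$ runs over the elements of $\mathcal T$ for which (6.1.1) is solvable.

### 6.3. The left-hand side of the formula

Fix $\tau\in\mathcal T$. Put $g_0=2\check\rho(\sqrt{-1})$, so that $g_0^2=z_0$ and $\sigma(g_0)=\iota_\sigma g_0$. The automorphism $\theta_0=\mathrm{Ad}(g_0)\theta$ is defined over $F$ and has square $1$. It preserves $N$ and inverts $\psi_N$.

*The base point.* The embedding $\theta_0j_0\tau$ is admissible. Its representation is $\overline{\Pi_{j_0}}\circ\theta_0$, which has a $\psi_N$-Whittaker functional. By (W), there is $h\in G^*(F)$ with $\mathrm{Ad}(h)\theta_0j_0=j_0\tau$.

Thus $\tau$ is realized for $j_0$ in $G^*\rtimes\mathbb Z/2$, with the generator now acting by $\theta_0$. The realizing element has square $h\theta_0(h)$. Proposition 5.3.1 gives a structure on $\Pi_{j_0}$ of some sign $\nu_0$.

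We now use the argument of [Pra99]. The map $\ell\mapsto\overline{\ell\circ I(\theta_0)}$ is an antilinear operator on the line of Whittaker functionals, and its square is $\nu_0$. Hence $\nu_0=1$. By Proposition 6.0.1,
$$(-1)^{m_\tau}\,\mu_\chi(h\theta_0(h))\prod_\alpha f_{j_0}(\alpha)=1,\tag{6.3.1}$$
where $\alpha$ runs over the imaginary symmetric orbits.

*A general embedding.* In the original group, put $n_0=hg_0\theta\in\tilde G^*(\bar F)$. It induces $\tau$ on $j_0S$, and
$$\sigma(n_0)=\iota_\sigma n_0,\qquad n_0^2=h\theta_0(h)\,z_0.$$
After conjugating $j$ to $j_0$, the Galois action on $G\sqcup\tilde G$ becomes $\mathrm{Ad}(v_\sigma)\sigma$. The elements inducing $\tau$ are those of the form $n=tn_0$ with $t\in S(\bar F)$. Such an element is rational exactly when $t$ solves (6.1.1). So the sum (6.2.2) runs over the realized $\tau$.

For these $\tau$ we have $n^2=t\tau(t)\,h\theta_0(h)\,z_0$. Proposition 6.0.1, equation (6.3.1) and Lemma 6.1.2(2) give
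$$\nu_\tau(j)=\mu(z_0)\,c_{b,s}(-1)\,\langle v,s^\natural\rangle\prod_\alpha\frac{f_j(\alpha)}{f_{j_0}(\alpha)}.$$

It remains to identify the last product. For symmetric $\alpha$, twisting by $v$ multiplies $f(\alpha)$ by the class of $\alpha(v)$ in
$$H^1(F_{\pm\alpha},\mathrm U_1)=F_{\pm\alpha}^\times/\mathrm{Nm}\,F_\alpha^\times=\{\pm1\}$$
[Kal15, §4.3]. By Shapiro's lemma, this class is the pairing of $v$ with the product of the elements $\alpha'(-1)$, taken over the pairs $\pm\alpha'$ in the orbit of $\alpha$. For an asymmetric orbit the corresponding pairing is trivial, since $H^1(F_\alpha,\mathbb G_m)=1$. So the last product equals $\langle v,e^2\rangle$.

Thus $\nu_\tau(j)$ is the term of (6.2.2) indexed by $\tau$. Proposition 5.3.1 now gives the formula of Theorem 4.2.1.

For the last assertion of the theorem, let $\pi$ be a constituent with $\nu(\pi)\neq0$ and multiplicity space $M$. The structure of sign $\nu_\tau(j)$ preserves the isotypic component $\pi\otimes M$. It induces an antilinear operator on $M$ with square $\nu_\tau(j)\nu(\pi)$. If $\dim M$ is odd, this square must be $1$. So every term $\nu_\tau(j)$ equals $\nu(\pi)$. ∎

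## 7. Comparison of the quadratic characters

We now prove Proposition 6.0.1. We have to multiply three signs: $\epsilon_j(n^2)$, $\zeta(n^2)$, and the depth-zero product in Proposition 5.3.1. Each is a product over the orbits of $\Gamma\times\{\pm1\}\times\langle\tau\rangle$ on $R$.

Fix a root $\alpha$ and put $\gamma=\alpha(n^2)$. We use repeatedly that $\mathrm{Ad}(n)$ commutes with $\Gamma$ and preserves depths at $x$.

### 7.1. Real and imaginary roots

If $\alpha$ is real, then $\gamma=1$, by the rank-one argument in the proof of Lemma 5.2.3. Moreover, $\tau\alpha\in I_F\alpha$ would make $\alpha$ symmetric ramified, which is impossible in $R^0$. So all three contributions are trivial.

If $\alpha$ is imaginary, then $\alpha\in R^0$ and $\chi_\alpha=\chi'_\alpha$. The only contribution is $-f(\alpha)$, and it occurs when $\alpha$ is symmetric.

### 7.2. Complex roots

Put $\beta=\{\alpha,\delta\alpha\}$ and $F_0=F_{\pm\beta}$. The action on $\{\pm\alpha,\pm\delta\alpha\}$ identifies $\mathrm{Gal}(F_\alpha/F_0)$ with a subgroup $H$ of $\{1,-1,\delta,\tau\}$. We write $\sigma_-,\sigma_\delta,\sigma_\tau$ for the corresponding Galois elements, when they exist. The depth-zero product can receive a contribution only when $H$ has order four. Fix a non-zero $X_\alpha\in\mathfrak g_\alpha(F_\alpha)$.

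**1. $H$ is trivial or $\langle-1\rangle$.** Here $\chi_\alpha=\chi'_\alpha$. The roots $\alpha$ and $\tau\alpha$ lie in different orbits of $\Gamma\times\{\pm1\}$. They have the same jumps, the same toral invariants and the same value at $n^2$. So their contributions to $\epsilon_j(n^2)$ cancel.

**2. $H=\langle\delta\rangle$.** Both $\alpha$ and $\beta$ are asymmetric, so $\zeta_\alpha=1$, and $F_\beta=F_0$.

Choose $X_{-\alpha}$ with $[X_\alpha,X_{-\alpha}]=H_\alpha$, and write $\mathrm{Ad}(n)X_\alpha=y\,\sigma_\delta X_{-\alpha}$. Then $\mathrm{Ad}(n)X_{-\alpha}=y^{-1}\sigma_\delta X_\alpha$. Hence $\gamma=y/\sigma_\delta y$.

If $\epsilon_\alpha\neq1$, we may take $X_\alpha$ of depth $r_\alpha/2$. Then $\mathrm{ord}(y)=r_\alpha$, so $y'=ya_\alpha$ is a unit. Since $a_\alpha\in F_0$, we have $\gamma=y'/\sigma_\delta y'$. Therefore $\mathrm{sgn}(\gamma)=1$.

**3. $H=\langle\tau\rangle$.** The root $\alpha$ is asymmetric, and $F_\alpha=F_\beta$. Write $\mathrm{Ad}(n)X_\alpha=y\,\sigma_\tau X_\alpha$. Then $y$ is a unit and $\gamma=y\,\sigma_\tau y$. Hence $\mathrm{sgn}(\gamma)=1$, and $\zeta_\alpha(\gamma)=\omega_{F_\beta/F_0}(\gamma)=1$.

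**4. $H$ has order four.** Now $\alpha$ is symmetric and $F_\alpha/F_0$ is biquadratic, so the inertia subgroup of $H$ has order two. Let $q$ be the size of the residue field of $F_0$. Let $\mathrm v$ be the normalized valuation of $F_\alpha$, and denote reduction by a bar.

Write $\mathrm{Ad}(n)X_\alpha=y\,\sigma_\tau X_\alpha$, where $y$ is a unit, and $[X_\alpha,\sigma_-X_\alpha]=fH_\alpha$. Applying $\mathrm{Ad}(n)$ to these two relations gives
$$\gamma=y\,\sigma_\tau y,\qquad y\,\sigma_-y=f/\sigma_\tau f.\tag{7.2.1}$$

*(a) Inertia is generated by $\sigma_\delta$.* The extension $F_\beta/F_0$ is unramified and $F_\alpha/F_\beta$ is ramified, so $\chi_\alpha=\chi'_\alpha$. By (7.2.1),
$$\bar\gamma=\bar y^{1+q}=(-1)^{\mathrm v(f)}.$$
If $\epsilon_\alpha\ne1$, then (2.1.1) gives $\mathrm v(f)\equiv\mathrm v(a_\alpha)\pmod2$. This is even, because $a_\alpha\in F_\beta$. Hence $\epsilon_\alpha(\gamma)=1$. Since $\tau\alpha\notin I_F\alpha$, there is no depth-zero contribution.

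*(b) Inertia is generated by $\sigma_\tau$.* Now $\bar\gamma=\bar y^2$ and $\bar y^{1+q}=(-1)^{\mathrm v(f)}=f(\alpha)$. Thus
$$\bar\gamma^{(q+1)/2}=f(\alpha).$$
Choose a unit $z$ with $z/\sigma_-z=\gamma$. The extension $F_\beta/F_0$ is ramified, so $\chi_\beta$ is the quadratic residue character on units. Therefore
$$\zeta_\alpha(z)=\bar z^{(q^2-1)/2}=f(\alpha).$$

Suppose $\alpha\notin R^0$. Then $a_\alpha\in F_\beta$ has trace zero over $F_0$, so $\mathrm v(a_\alpha)$ is odd. By (2.1.1), $\epsilon_\alpha\neq1$ exactly when $f(\alpha)=-1$. In either case $\epsilon_\alpha(\gamma)=f(\alpha)$, and the total contribution is $1$.

Suppose $\alpha\in R^0$. Then the depth-zero factor is $-f(\alpha)$, and the total contribution is $-1$.

*(c) Inertia is generated by $\sigma_-$.* The root is symmetric ramified, so $\alpha\notin R^0$. Rescale $X_\alpha$ so that $f$ is a unit. Then $\bar y^2=\bar f^{1-q}$, and
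$$\bar\gamma=\bar y^{1+q}=\bar f^{(1-q^2)/2}=f(\alpha).$$
Hence $\epsilon_\alpha(\gamma)=f(\alpha)$.

The character $\zeta_\alpha$ is trivial on units. To find its value at $2a_\alpha$, we use the computation with Langlands constants from [Wan22, §8.4]. Transitivity gives
$$\lambda_{F_\alpha/F_\beta}\,\lambda_{F_\beta/F_0}^2=\lambda_{F_\alpha/F_{\pm\alpha}}\,\lambda_{F_{\pm\alpha}/F_0}^2.$$
The two unramified quadratic extensions here have constant $-1$. Therefore
$$\zeta_\alpha(2a_\alpha)=\lambda^2_{F_\beta/F_0}/\lambda_{F_\alpha/F_{\pm\alpha}}=-1.$$
As $\mathrm v(a_\alpha)$ is odd, $\zeta_\alpha=(-1)^{\mathrm v}$. If $z/\sigma_-z=\gamma$, then $\zeta_\alpha(z)=\bar\gamma=f(\alpha)$. The total contribution is $1$.

### 7.3. Table

| Orbit of $\alpha$ | $\epsilon_j(n^2)$ | $\zeta(n^2)$ | Depth-zero factor | Product |
|---|---|---|---|---|
| real, or imaginary asymmetric | $1$ | $1$ | $1$ | $1$ |
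| imaginary symmetric | $1$ | $1$ | $-f(\alpha)$ | $-f(\alpha)$ |
| complex, cases 1–3 and 4(a) | $1$ | $1$ | $1$ | $1$ |
| case 4(b), $\alpha\notin R^0$ | $f(\alpha)$ | $f(\alpha)$ | $1$ | $1$ |
| case 4(b), $\alpha\in R^0$ | $1$ | $f(\alpha)$ | $-f(\alpha)$ | $-1$ |
| case 4(c) | $f(\alpha)$ | $f(\alpha)$ | $1$ | $1$ |

The second and fifth rows are exactly the orbits counted by $m_\tau$. This proves Proposition 6.0.1, and with it Theorem 4.2.1. ∎

### 7.4. Examples

Throughout this section $\theta=1$.

**Corollary 7.4.1.** *Suppose that $-1\in\Omega$. On every inner form of $G^*$, a self-dual supercuspidal representation $\pi$ with regular parameter satisfies $\nu(\pi)=\omega_\pi(z_0)$.*

*Proof.* The involution $\hat\vartheta$ acts trivially, so we may take $\dot s=\hat\vartheta$ in Theorem 1. ∎

This applies to all groups of type $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$ and $E_8$, and to non-generic representations as well as generic ones.

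**Example 7.4.2** ($\mathrm{GL}_m(D)$). Let $\phi$ be irreducible and self-dual of even dimension $n$. Take $Z=\mu_n$ and $\dot s\in\mathrm{SL}_n(\mathbb C)\hat\vartheta$. The pinned Chevalley involution is defined by an alternating form, so $\dot s^2$ is the scalar $-\nu(\phi)$.

On $\mathrm{GL}_n(F)$ the indicator is $1$ [Pra99], which forces $\omega_\pi(z_0)c_{\dot s}(-1)=1$. On $\mathrm{GL}_m(D)$ we have $\rho_\pi(-1)=(-1)^m$. We obtain $\nu(\pi)=(-\nu(\phi))^m$, in agreement with [PR12].

**Example 7.4.3** (a non-regular parameter). Let $G=\mathrm{SL}_1(D)$ with $D$ a quaternion algebra. Let $S$ be unramified, and let $\mu$ be its non-trivial quadratic character. Then $\Pi_j$ is a quadratic character of $G(F)$, the group $S_\phi^+$ is the quaternion group, and $\rho_j$ is its two-dimensional representation.

The three non-central conjugacy classes give the three non-trivial quadratic characters $c$ of $F^\times$. With $q=|k|$, the right-hand side of Theorem 4.2.1 is
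$$(-1)^{(q+1)/2}\cdot\tfrac12\Big(1-\sum_cc(-1)\Big)=1,$$
as it must be. When $q\equiv1\pmod4$, the central character takes the value $-1$ at $z_0$. So Corollary 7.4.1 fails without the regularity assumption.
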